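\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\refitem}{\noindent\hangindent=2em\hangafter=1 }
\title{Social Learning with Selective Sampling and Many Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents act in sequence and see each predecessor with a probability that depends on her action. Zhao (2026) proves that generalized expanding detectability (GED) suffices for learning, and that pairwise expanding detectability (PED) is necessary for learning at all menus. The conditions differ once there are three actions. We give a sufficient condition that contains GED and lets different parts of a decision be inherited from different predecessors. For any finite number of actions, we show that PED is necessary and sufficient in two settings without ties: single-peaked payoffs when no action drifts in and out of view, and general payoffs when visibility does not fade. For unrestricted sampling, we find exact conditions for learning uniformly over equilibria. In general PED is not sufficient, and no condition of its type is exact: with two states and three actions, exchanging the roles of each agent's last two predecessors can turn learning into failure. We also obtain learning under nonstationary anonymous sampling.
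\end{abstract}

\section{Introduction}

The record from which people learn about others' choices is rarely a fair sample. One source reports purchases of one product, another reports purchases of its rival, and nobody reports the decision to wait. Zhao (2026) models this by letting agent $t$ see predecessor $i$ with a probability $Q_{i,t}(a)$ that depends on the action $a$ she took. That paper characterizes learning in the binary model. With more actions it leaves a gap between a sufficient condition, GED, and a necessary condition, PED. We ask where in this gap learning begins.

The gap is wide. Suppose there are at least three actions, each predecessor can be displayed only if she takes one designated action, and the designated action rotates. Every action is then reported for a positive fraction of the population, so PED holds. Yet no predecessor's choice can be reconstructed, and GED fails. The usual proof of learning begins by imitating a predecessor, and here there is nobody to imitate.

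We use two substitutes for imitation. The first splits the decision into components. An agent who chooses optimally from an ordered menu also answers optimally each question of the form ``should the action exceed this threshold?'' Each answer can be inherited and improved separately, from a different set of predecessors. Moreover, a settled answer makes further answers observable. The second substitute applies when visibility does not fade. Late agents then have nearly the same choice probabilities, so frequencies measured on different groups can be combined.

Theorem~\ref{thm:main} gives a sufficient condition for arbitrary payoffs and sampling, of which GED is the one-component case. Theorem~\ref{thm:PED} closes the gap in favor of PED for two broad classes of problems with any finite number of actions. Theorem~\ref{thm:uniform} gives exact conditions, without restricting the sampling, for learning uniformly over equilibria. Theorem~\ref{thm:anon} allows anonymous observation with nonstationary sampling.

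One would most like PED, or some condition like it, to characterize learning with no further hypothesis. Theorem~\ref{thm:counter} disproves this. It exhibits two sampling procedures that agree on every condition of the expanding-observations type, although only one of them produces learning. Some qualification of the exact results is therefore unavoidable.

\subsection{Related Literature}

The closest work is Zhao (2026), whose model we adopt. Two tools come from that paper: the thinning estimator in Lemma~\ref{lem:imitate}, which we apply to classes of actions, and the overlap argument for necessity, which we recast as a coupling in Lemma~\ref{lem:blind}. The welfare improvement principle is due to Banerjee and Fudenberg (2004) and Acemoglu et al.\ (2011). Its extension to many states and actions, through excludability and compactness, is due to Kartik et al.\ (2024). These papers apply the principle to the agent's payoff. We apply it to auxiliary payoffs, recursively, on shrinking sets of states. Writing a decision problem as a sum of threshold problems is a classical device; see Schervish (1989).

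Our second argument uses convergence of beliefs, in the tradition of Smith and S{\o}rensen (2000). Agents draw their own samples, so their beliefs are not a martingale, and we obtain convergence through a coupling. Guarino, Harmgart, and Huck (2011) and Herrera and H\"orner (2013) study binary choices in which only one action is recorded. Xu (2025) characterizes learning from coarse signals of past actions by a joint condition on payoffs and information. Our focus is on how visibility varies across predecessors and observers. Smith and S{\o}rensen (2020) study anonymous samples drawn independently of actions.

Two of our counterexamples have known relatives. Lobel and Sadler (2016) show that diverse preferences can obstruct learning in sparse networks. In our first example preferences are identical, but selective display makes consecutive agents report on different thresholds, with a similar effect. Our second example is a form of the confounded learning of Smith and S{\o}rensen (2000).

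\section{Setup}

\subsection{Preferences, signals, and equilibrium}

The state $\omega$ is drawn from a finite set $\Omega$ with full-support prior $\pi$. Agents $t=1,2,\dots$ choose in turn an action $A_t$ from a common menu $B$, a nonempty subset of a finite set $A$, and receive $u(A_t,\omega)$. Given $\omega=\theta$, private signals $S_t$ are i.i.d.\ with law $F_\theta$ on a standard Borel space. Let $f_\theta$ be the density of $F_\theta$ with respect to $F=\sum_\theta F_\theta$. For any payoff function $g$ and belief $\mu$, write $g(a,\mu)=\sum_\theta\mu(\theta)g(a,\theta)$.

Let $\Omega_{a,b}=\{\theta:u(a,\theta)>u(b,\theta)\}$. We maintain \emph{excludability} (Kartik et al., 2024): starting from any belief on $\Omega_{a,b}\cup\Omega_{b,a}$ that gives positive weight to $\Omega_{a,b}$, and for any $\eps>0$, one signal raises that weight above $1-\eps$ with positive probability. An \emph{environment} is a tuple $(\Omega,\pi,u,(F_\theta))$ with this property.

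For a payoff function $g$ on finite sets of actions and states, the values of one signal and of full information are
\begin{align*}
I_g(\mu)&=\int\max_a\sum_\theta\mu(\theta)f_\theta(s)g(a,\theta)\,F(ds)-\max_a g(a,\mu),\\
G_g(\mu)&=\sum_\theta\mu(\theta)\max_a g(a,\theta)-\max_a g(a,\mu).
\end{align*}
Both are continuous and nonnegative. We say that $g$ has the \emph{adequate knowledge} property (AK) if $I_g(\mu)=0$ implies $G_g(\mu)=0$. Excludability gives AK for $u$ on every menu. Indeed, let $a$ be optimal at $\mu$ and suppose $G_u(\mu)>0$. Then $\mu(\Omega_{b,a})>0$ for some $b$ in the menu. So $b$ is strictly better than $a$ after a positive-probability set of signals, and $I_u(\mu)>0$.

In an equilibrium, each agent almost surely takes a best response to her signal and her social observation, possibly using an independent random seed. Any measurable selection of best responses, made one agent at a time, is an equilibrium. Agent $t$'s loss is
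\[
L_t=\EE\Bigl[\max_{a\in B}u(a,\omega)-u(A_t,\omega)\Bigr].
\]
An equilibrium \emph{learns} if $L_t\to0$. Learning is \emph{uniform} if the supremum of $L_t$ over all equilibria tends to zero.

\subsection{Selective Sampling}

The \emph{kernel} is a commonly known family $Q_{i,t}:A\to[0,1]$, $i<t$. Predecessor $i$ is displayed to agent $t$ with probability $Q_{i,t}(A_i)$, using independent draws for each pair $(i,t)$ that are also independent of the state and signals. Put $X_{i,t}=A_i$ if she is displayed and $X_{i,t}=\varnothing$ otherwise. Except in Section~\ref{sec:anon}, agent $t$ observes the record $O_t=(X_{i,t})_{i<t}$. We write $\mu_t$ for her belief given $O_t$ and $\nu_t$ for her belief given $(O_t,S_t)$.

Call an array $r_{i,t}\in[0,1]$ \emph{expanding} if
\[
\prod_{K<i<t}(1-r_{i,t})\xrightarrow[t\to\infty]{}0\qquad\text{for every }K\ge0.
\]
An action $a$ is \emph{visible} if $Q_{i,t}(a)$ is expanding. The condition $\mathrm{PED}(a,b)$ says that $\max\{Q_{i,t}(a),Q_{i,t}(b)\}$ is expanding. The condition $\mathrm{GED}(B)$ says that
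\[
\rho_{i,t}=\min_{a,b\in B,\ a\ne b}\max\{Q_{i,t}(a),Q_{i,t}(b)\}
\]
is expanding. A pair $(a,b)$ is \emph{payoff-reversing} if $\Omega_{a,b}$ and $\Omega_{b,a}$ are both nonempty. Signals \emph{overlap} if no two of the laws $F_\theta$ are mutually singular.

Zhao (2026, Theorem 1) shows that every equilibrium learns at $B$ under $\mathrm{GED}(B)$ and AK. The same paper shows that, with overlapping signals, learning at a payoff-reversing menu $\{a,b\}$ requires $\mathrm{PED}(a,b)$.

\section{Main Results}

\subsection{Nonanonymous Sampling}

\subsubsection{A Sufficient Condition for Adequate Learning}

Fix a menu $B$. For nonempty $T\subseteq\Omega$, let $B_T$ be the set of actions that are optimal in $B$ at some belief supported in $T$. A \emph{component on $T$} is a function $g:B_T\times T\to\mathbb R$ with AK such that, at every $\mu\in\Delta(T)$, each action that maximizes $u(\cdot,\mu)$ on $B$ also maximizes $g(\cdot,\mu)$ on $B_T$. Thus a component is an auxiliary problem that agents solve as a by-product of solving their own.

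Two actions belong to the same \emph{class} of $g$ if $g(a,\cdot)=g(b,\cdot)$. The component is \emph{detectable} if
\[
\rho^g_{i,t}=\min\bigl\{\max\{Q_{i,t}(a),Q_{i,t}(b)\}:a,b\in B_T\text{ in different classes}\bigr\}
\]
is expanding, with $\min\emptyset=1$. By induction on its size, call $T$ \emph{resolved} if one of the following holds.
\begin{enumerate}[label=(R\arabic*)]
\item There are detectable components $g_1,\dots,g_k$ on $T$, $k\ge1$, such that $u-\sum_jg_j$ does not depend on the action on $B_T\times T$.
\item Some detectable component on $T$ has a unique optimal class in each state, and grouping states by that class splits $T$ into two or more resolved sets.
\end{enumerate}

\begin{theorem}[Learning by components]\label{thm:main}
If $\Omega$ is resolved, learning is uniform at $B$.
\end{theorem}

Under $\mathrm{GED}(B)$, (R1) holds on $\Omega$ with the single component $g=u$. The proof uses excludability only through AK of the components, so the theorem contains Theorem 1 of Zhao (2026).

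The proof runs the two steps of the improvement principle on the regret of a component. For a component $g$ on $T$, define $\ell_g$ on $B\times\Omega$ by
\[
\ell_g(a,\theta)=
\begin{cases}
\max_{b\in B_T}g(b,\theta)-g(a,\theta),&\theta\in T,\ a\in B_T,\\
c_g,&\theta\in T,\ a\notin B_T,\\
0,&\theta\notin T,
\end{cases}
\]
where the constant $c_g$ exceeds every value in the first line.

\begin{lemma}[Imitating a component]\label{lem:imitate}
Let $g$ be detectable. For large $t$ there are deterministic probability weights $(w_{i,t})_{i<t}$, numbers $\eps_t\to0$, and randomized decisions $d_t$ based on $O_t$, none depending on the equilibrium, such that $\sum_{i\le K}w_{i,t}\to0$ for every $K$ and
\begin{equation}\label{eq:imitate}
\EE[\ell_g(d_t,\omega)\mid\omega,A_{<t}]\le\sum_{i<t}w_{i,t}\,\ell_g(A_i,\omega)+\eps_t.
\end{equation}
\end{lemma}

Agents maximize $u$, and they need not minimize $\ell_g$ while they are unsure whether the state is in $T$. Call $T$ \emph{identified} if $\EE[\nu_t(T)(1-\nu_t(T))]\to0$ uniformly over equilibria. The set $\Omega$ is always identified.

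\begin{lemma}[Improving a component]\label{lem:improve}
If $T$ is identified and $g$ is a detectable component on $T$, then $\EE[\ell_g(A_t,\omega)]\to0$ uniformly over equilibria.
\end{lemma}

Under (R1), the regrets of the components bound the agent's loss on $T$. Under (R2), the smaller sets become identified and the argument repeats.

For the leading application, call payoffs \emph{single-peaked} at $B$ if $B_\Omega$ can be listed as $a_1,\dots,a_m$ so that expected payoff is quasi-concave along the list at every belief. Equivalently, with $\Delta_j=u(a_{j+1},\cdot)-u(a_j,\cdot)$, no belief has $\Delta_j(\mu)<0<\Delta_k(\mu)$ for $j<k$. This holds at every menu if actions are real numbers and $u$ is concave in the action. It also holds for \emph{all} payoffs when there are two states (Appendix~\ref{app:ordered}).

\begin{corollary}[Single-peaked payoffs]\label{cor:ordered}
Let payoffs be single-peaked at $B$, with $m\ge2$. Learning is uniform at $B$ under either of the following conditions.
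\begin{enumerate}[label=(\roman*)]
\item For each $j<m$, the array
\begin{equation}\label{eq:tau}
\tau^j_{i,t}=\min_{k\le j<l}\max\{Q_{i,t}(a_k),Q_{i,t}(a_l)\}
\end{equation}
is expanding.
\item No $\Delta_j(\theta)$ is zero, and for some $h<m$, $\mathrm{PED}(a_h,a_{h+1})$ holds and every other action in $B_\Omega$ is visible.
\end{enumerate}
\end{corollary}

The visibility requirement in (ii) is met whenever all actions but one are visible. In particular it covers the rotating kernel of the Introduction, for which $\rho_{i,t}=0$ throughout. Society first learns whether $a_1$ is the right action. In the remaining states $a_1$ dies out, so a display of $a_2$ answers the next threshold question, and so on inward from both ends of the list.

\subsubsection{When Pairwise Detectability Is Necessary and Sufficient}

Call an action $a$ \emph{hidden} if $\liminf_t\prod_{K<i<t}(1-Q_{i,t}(a))>0$ for some $K$. A kernel is \emph{steady} if each action is visible or hidden. This is automatic when these products converge as $t\to\infty$, for instance when $Q_{i,t}$ depends only on the lag $t-i$. A kernel is \emph{nonfading} if
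\[
\lim_{t\to\infty}Q_{i,t}(a)=\sup_{t>i}Q_{i,t}(a)\qquad\text{for all }i,a.
\]
This includes every kernel that is constant or increasing in $t$, with arbitrary dependence on $i$.

Payoffs are \emph{strict} if $u(a,\theta)\ne u(b,\theta)$ for all $a\ne b$ and all $\theta$. The environment is \emph{regular} if, starting from any belief, the posterior after one signal almost surely leaves no two actions indifferent. Strict payoffs with normal signals having distinct means are regular, because a nontrivial linear combination of these densities has only isolated zeros.

\begin{theorem}[Exact characterization for finite menus]\label{thm:PED}
Let payoffs be strict and let signals overlap. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item payoffs are single-peaked at every menu and the kernel is steady, or
\item the environment is regular and the kernel is nonfading.
\end{enumerate}
Then every equilibrium learns at every menu if and only if $\mathrm{PED}(a,b)$ holds for every payoff-reversing pair. If PED fails for such a pair, no equilibrium learns at that two-action menu.
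\end{theorem}

Part (b) needs no order on actions or states. Its proof shows that the probability of $A_t=a$, conditional on the state and the action history, converges to a random limit $\lambda(a)$. All large groups of late agents therefore have the same action frequencies. An observer can estimate each $\lambda(a)$ from whichever group displays $a$, and she recovers the late agents' payoff by randomizing accordingly.

\subsubsection{Sharp results for unrestricted kernels}

If learning must be uniform and must hold across a class of environments, exact conditions are available for every kernel.

\begin{theorem}[Exact conditions for uniform learning]\label{thm:uniform}
Fix a list $B=\{a_1,\dots,a_m\}$, $m\ge2$, and any kernel.
\begin{enumerate}[label=(\roman*)]
\item Learning is uniform at $B$ in every environment whose expected payoffs are quasi-concave along the list if and only if all $m-1$ arrays \eqref{eq:tau} are expanding.
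\item Suppose that an arbitrary, commonly known set of agents may also be told the state. Then $L_t\to0$ uniformly over such sets and over equilibria, in every environment, if and only if $\mathrm{GED}(B)$ holds.
\end{enumerate}
\end{theorem}

For three actions, the condition in (i) lies strictly between GED and PED. It holds without GED if predecessors alternate between displaying only $a_1$ and only $a_3$. It fails despite PED if they alternate between displaying only $a_1$ and only $a_2$. Part (ii) identifies what GED measures: it is the exact condition when nothing is assumed about payoffs, tie-breaking, or outside knowledge of the state. Both necessity proofs use payoff ties, which Theorem~\ref{thm:PED} excludes.

\subsection{Anonymous Sampling}\label{sec:anon}

Suppose now that agent $t$ sees only the counts $N_{a,t}=\#\{i<t:X_{i,t}=a\}$. Zhao (2026) proves learning for general payoffs when $Q_{i,t}$ depends on neither $i$ nor $t$ and at most one action is never displayed. The nonstationary case is left open there. Its difficulty is that different counts weight the predecessors differently. This does no harm to our argument, which uses one count at a time. Let $R_{a,t}=\sum_{i<t}Q_{i,t}(a)$.

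\begin{theorem}[Nonstationary anonymous sampling]\label{thm:anon}
Let payoffs be single-peaked at $B$, with $m\ge2$ and no $\Delta_j(\theta)$ equal to zero. Suppose that, for some $h<m$, $R_{a_h,t}+R_{a_{h+1},t}\to\infty$ and $R_{a,t}\to\infty$ for every other $a\in B_\Omega$. Then learning is uniform at $B$ under anonymous observation.

If $\sup_{i,t,a}Q_{i,t}(a)<1$, Theorem~\ref{thm:PED}(a) remains true under anonymous observation, and it needs no steadiness when $|A|=2$.
\end{theorem}

\section{Extension: Failure of a General Characterization}

The hypotheses of Theorem~\ref{thm:PED} cannot simply be removed.

\begin{theorem}[PED is not sufficient]\label{thm:counter}
In each of the following examples there are three actions, signals overlap, and PED holds for every pair.
\begin{enumerate}[label=(\roman*)]
\item There are a regular two-state environment with strict payoffs and kernels $Q,Q'$ that differ only by exchanging $Q_{t-1,t}$ and $Q_{t-2,t}$ at every date $t\ge3$, with the following property. Under $Q'$, every equilibrium learns at every menu. Under $Q$, every equilibrium at the full menu has $L_t\ge1/40$ for all $t$.
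\item There are a regular three-state environment with strict payoffs and a steady kernel for which no equilibrium learns at the full menu. The kernel takes values in $\{0,\tfrac12\}$ and is independent of $t$ except for the displays of agent $1$.
\item There are an environment with payoff ties and a kernel independent of $t$, with every action visible, for which some equilibrium does not learn.
\end{enumerate}
\end{theorem}

Example (i) shows that Theorem~\ref{thm:PED}(a) needs steadiness. Example (ii) shows that (a) needs single-peakedness and that (b) needs nonfading visibility. Example (iii) shows that (b) needs some restriction on ties.

Example (i) also has a broader consequence. GED, PED, and all their relatives in Theorem~\ref{thm:main} depend on the kernel only through the unordered lists $(Q_{i,t})_{K<i<t}$, for each $K$ and all large $t$. These lists are the same for $Q$ and $Q'$ once $t\ge K+3$. \emph{No condition of this form is necessary and sufficient for learning}, even in one fixed environment with two states and three actions. What matters there is whether the agents who see an action are also the ones whose choice of that action is seen.

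We do not obtain a characterization for a fixed environment and a completely arbitrary kernel. By example (i), one would have to track who observes whom. We also leave open whether steadiness can be dropped from Theorem~\ref{thm:PED}(a) when display probabilities are bounded away from one.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.55em}
\refitem Acemoglu, Daron, Munther A. Dahleh, Ilan Lobel, and Asuman Ozdaglar (2011). ``Bayesian Learning in Social Networks.'' \emph{Review of Economic Studies} 78(4), 1201--1236.\par
\refitem Banerjee, Abhijit, and Drew Fudenberg (2004). ``Word-of-Mouth Learning.'' \emph{Games and Economic Behavior} 46(1), 1--22.\par
\refitem Guarino, Antonio, Heike Harmgart, and Steffen Huck (2011). ``Aggregate Information Cascades.'' \emph{Games and Economic Behavior} 73(1), 167--185.\par
\refitem Herrera, Helios, and Johannes H\"orner (2013). ``Biased Social Learning.'' \emph{Games and Economic Behavior} 80, 131--146.\par
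\refitem Kartik, Navin, SangMok Lee, Tianhao Liu, and Daniel Rappoport (2024). ``Beyond Unbounded Beliefs: How Preferences and Information Interplay in Social Learning.'' \emph{Econometrica} 92(4), 1033--1062.\par
\refitem Lobel, Ilan, and Evan Sadler (2016). ``Preferences, Homophily, and Social Learning.'' \emph{Operations Research} 64(3), 564--584.\par
\refitem Schervish, Mark J. (1989). ``A General Method for Comparing Probability Assessors.'' \emph{Annals of Statistics} 17(4), 1856--1879.\par
\refitem Smith, Lones, and Peter N. S{\o}rensen (2000). ``Pathological Outcomes of Observational Learning.'' \emph{Econometrica} 68(2), 371--398.\par
\refitem Smith, Lones, and Peter N. S{\o}rensen (2020). ``Rational Social Learning with Random Sampling.'' Working paper.\par
\refitem Xu, Wenji (2025). ``Social Learning through Coarse Signals of Others' Actions.'' \emph{Journal of Economic Theory}, article 106066.\par
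\refitem Zhao, Zihan (2026). ``Social Learning with Selective Sampling.'' arXiv:2608.16599, version dated November 21, 2026.\par
\endgroup

\appendix
\section{Proofs for nonanonymous sampling}

We repeatedly use one consequence of compactness. If $\varphi,\psi$ are continuous on a compact space, $\psi\ge0$, and $\varphi=0$ wherever $\psi=0$, then for each $\delta>0$ there is $C\ge1$ with
\begin{equation}\label{eq:compact}
\varphi\le\delta+C\psi.
\end{equation}
This holds because $\psi$ is bounded away from zero on the compact set $\{\varphi\ge\delta\}$.

\subsection{Imitation and improvement of components}

\begin{proof}[Proof of Lemma~\ref{lem:imitate}]
If $g$ has one class, any fixed action in $B_T$ works. Otherwise write $r_i=\rho^g_{i,t}$.

\emph{Choice of predecessors.} A diagonal argument gives $K_t\to\infty$ such that $P_t=\prod_{K_t<i<t}(1-r_i)\to0$. Let $R$ and $M$ be the sum and the maximum of $r_i$ over this window. Both are positive for large $t$. If $M<1$, the inequality $1-r\ge e^{-r/(1-r)}$ gives $P_t\ge e^{-R/(1-M)}$. Hence $(1-M)/R\to0$, and
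\[
\eta_t:=\min\{1/R,\,1-M\}\le\sqrt{(1-M)/R}\longrightarrow0.
\]
Let $J$ be the whole window if $\eta_t=1/R$, and otherwise a single index in the window with $r_i=M$. Put $R_J=\sum_{i\in J}r_i$ and $w_{i,t}=r_i\one\{i\in J\}/R_J$. These weights vanish on $i\le K_t$.

\emph{Estimation.} Let $b_i$ be the class of an action that minimizes $Q_{i,t}$ on $B_T$. Every $a\in B_T\setminus b_i$ has $Q_{i,t}(a)\ge r_i$. If such an action is displayed, accept it with probability $r_i/Q_{i,t}(a)$, independently across $i$. Accept nothing else, and let $H_i$ indicate acceptance. Let $c_i$ be the class of $A_i$ if $A_i\in B_T$, and put $c_i=b_i$ otherwise. With unit vectors indexed by classes, set
\[
Z_i=r_ie_{b_i}+H_i(e_{c_i}-e_{b_i}).
\]
The agent can compute $Z_i$, because she knows $c_i$ when $H_i=1$. Given $(\omega,A_{<t})$, the $Z_i$ are independent, with mean $r_ie_{c_i}$ and mean squared deviation at most $2r_i(1-r_i)$. Thus $R_J^{-1}\sum_{i\in J}Z_i$ estimates $p=\sum_iw_{i,t}e_{c_i}$ with mean squared error at most $2/R$ for the first choice of $J$ and $2(1-M)/M$ for the second. In both cases the error is at most $2\eta_t/(1-\eta_t)$.

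Project the estimate onto the simplex, which does not increase its distance from $p$. Draw a class from the result and let $d_t$ be any action in that class. The regret of class $c_i$ is at most $\ell_g(A_i,\omega)$, by the choice of $c_g$. Cauchy--Schwarz now gives \eqref{eq:imitate} with $\eps_t=c_g\sqrt{2|B|\eta_t/(1-\eta_t)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Write $\ell=\ell_g$ and $v(\mu)=\min_{a\in B}\ell(a,\mu)$. Let $I=I_{-\ell}$, and let $x_t$ be the supremum of $\EE[\ell(A_t,\omega)]$ over equilibria.

\emph{Agents nearly minimize $\ell$.} Consider the compact set of pairs $(\nu,a)$ such that $a$ maximizes $u(\cdot,\nu)$ on $B$. On this set, $\ell(a,\nu)-v(\nu)$ vanishes when $\nu(T)=1$, by the definition of a component. It also vanishes when $\nu(T)=0$. Apply \eqref{eq:compact} with $\psi=\nu(T)(1-\nu(T))$. Since $T$ is identified,
\begin{equation}\label{eq:near}
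\EE[\ell(A_t,\omega)]=\EE[\ell(A_t,\nu_t)]=\EE[v(\nu_t)]+o(1),
\end{equation}
uniformly over equilibria.

\emph{The private signal helps.} If $\mu(T)>0$, then $v(\mu)=\mu(T)G_g(\mu(\cdot\mid T))$ and $I(\mu)=\mu(T)I_g(\mu(\cdot\mid T))$. If $\mu(T)=0$, both vanish. By AK and \eqref{eq:compact}, for each $\delta>0$ there is $C\ge1$ with $v\le\delta+CI$. The signal is independent of the record given the state, so
\begin{equation}\label{eq:gain}
\EE[v(\nu_t)]=\EE[v(\mu_t)]-\EE[I(\mu_t)]\le(1-1/C)\,\EE[v(\mu_t)]+\delta/C.
\end{equation}

\emph{Inheritance.} The rule $d_t$ uses only the record. Hence Lemma~\ref{lem:imitate} gives $\EE[v(\mu_t)]\le\sum_iw_{i,t}x_i+\eps_t$. Combine this with \eqref{eq:near} and \eqref{eq:gain}, and let $\bar x=\limsup_tx_t$. The weights leave every finite prefix, so $\bar x\le(1-1/C)\bar x+\delta/C$. Thus $\bar x\le\delta$ for every $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
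All limits below are uniform over equilibria. We show by induction on $|T|$ that, if $T$ is resolved and identified, the part of $L_t$ incurred on $\{\omega\in T\}$ tends to zero. The case $T=\Omega$ is the theorem.

Suppose (R1) holds and $\theta\in T$. The best action in $\theta$ belongs to $B_T$, so the $u$-regret of any $a\in B_T$ is at most $\sum_j\ell_{g_j}(a,\theta)$. For $a\notin B_T$, this sum is a positive constant. Thus the $u$-regret on $T$ is bounded by a fixed multiple of $\sum_j\ell_{g_j}$, and Lemma~\ref{lem:improve} applies.

Suppose (R2) holds, with class $C_k$ uniquely optimal on the subset $T_k$. Lemma~\ref{lem:improve} gives $\PP(\omega\in T_k,\ A_t\notin C_k)\to0$ for each $k$. The events $\{\nu_t(T)>1/2\}$ and $\{\omega\in T\}$ differ with probability at most $2\EE[\nu_t(T)(1-\nu_t(T))]\to0$. Therefore
\[
E_k=\{\nu_t(T)>1/2,\ A_t\in C_k\}
\]
differs from $\{\omega\in T_k\}$ with vanishing probability. Agent $t$ knows whether $E_k$ occurs, and her posterior minimizes mean squared error. Hence
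\[
\EE[\nu_t(T_k)(1-\nu_t(T_k))]\le\EE\bigl[(\one\{\omega\in T_k\}-\one_{E_k})^2\bigr]\longrightarrow0.
\]
Each $T_k$ is thus identified, and the induction hypothesis completes the proof.
\end{proof}

\subsection{Single-peaked payoffs}\label{app:ordered}

With two states, expected payoffs are affine in the probability $p$ of one state. List $B_\Omega$ by increasing slope. Listed actions with equal slopes have identical payoffs. Since each listed action is optimal somewhere, the crossing points of consecutive distinct lines are nondecreasing. Each $\Delta_j$ is either identically zero or has the sign of $p$ minus the corresponding crossing point. So payoffs are single-peaked.

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
For $j<m$, define
\[
g_j(a_k,\theta)=\Delta_j(\theta)\,\one\{k>j\}.
\]
If $\Delta_j(\mu)>0$, all earlier increments are nonnegative at $\mu$, so every optimal action has index above $j$. If $\Delta_j(\mu)<0$, all later increments are nonpositive, so every optimal action has index at most $j$. Thus $u$-optimal actions maximize $g_j$. The restriction of $g_j$ to $B_T\times T$ either has one class or is, up to a function of the state, the problem with menu $\{a_j,a_{j+1}\}$. In either case it has AK. So $g_j$ restricts to a component on every $T$.

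Under (i), each $g_j$ is detectable on $\Omega$, and $u(a_k,\cdot)=u(a_1,\cdot)+\sum_jg_j(a_k,\cdot)$. This is (R1).

Under (ii), each state has a unique optimal action, with positive increments before it and negative increments after it. Let $T[l,r]$ be the set of states whose optimal action has index in $[l,r]$. On $T=T[l,r]$ we have $\Delta_j>0$ for $j<l$ and $\Delta_j<0$ for $j\ge r$. Hence $B_T\subseteq\{a_l,\dots,a_r\}$. We show by induction on $r-l$ that $T$ is resolved whenever it is nonempty.

If $l=r$, (R1) holds with the zero component. If $l<r$, there are three cases.
\begin{itemize}
\item If $a_l$ is visible, take $j=l$. On $T$ we have $\rho^{g_j}_{i,t}\ge Q_{i,t}(a_l)$.
\item If $a_r$ is visible, take $j=r-1$. On $T$ we have $\rho^{g_j}_{i,t}\ge Q_{i,t}(a_r)$.
\item If neither is visible, then $(l,r)=(h,h+1)$. Take $j=h$ and use $\mathrm{PED}(a_h,a_{h+1})$.
\end{itemize}
In each case $g_j$ is detectable on $T$. If one of $T[l,j]$ and $T[j+1,r]$ is empty, $T$ equals the other and is resolved by induction. Otherwise $g_j$ splits $T$ into these two sets, and (R2) applies. Finally $\Omega=T[1,m]$, so Theorem~\ref{thm:main} applies.
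\end{proof}

\subsection{A coupling bound for necessity}

\begin{lemma}\label{lem:blind}
Let $\Theta\subseteq\Omega$ be a set of states with no common optimal action in $B$. Suppose the laws $F_\theta$, $\theta\in\Theta$, all dominate a measure of mass $\beta$. Fix an equilibrium and dates $K<t$. Suppose that agents $1,\dots,K$ and $t$ observe only their signals and samples, and that $Q_{i,t}(A_i)\le r_i$ almost surely for $K<i<t$. Then
\[
L_t\ge\kappa\,\beta^{K+1}\prod_{K<i<t}(1-r_i),
\]
where $\kappa=\min_{a\in B}\sum_{\theta\in\Theta}\pi(\theta)\bigl[\max_{b\in B}u(b,\theta)-u(a,\theta)\bigr]>0$. This also holds under anonymous observation.
\end{lemma}

\begin{proof}
Run one copy of the economy for each $\theta\in\Theta$. Use the same decision seeds in all copies, and the same uniform variables $W_{i,s}$, displaying $i$ to $s$ when $W_{i,s}<Q_{i,s}(A_i)$. Couple the signals, independently across agents and of these variables, so that each agent's signal is the same in all copies with probability at least $\beta$.

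With probability at least $\beta^{K+1}\prod_{K<i<t}(1-r_i)$, the signals of agents $1,\dots,K,t$ agree across copies and $W_{i,t}\ge r_i$ for all $K<i<t$. On this event the first $K$ actions agree, by induction, and no later predecessor is displayed to $t$. Agent $t$ then takes the same action in all copies. Her prior-weighted regret, summed over copies, is at least $\kappa$.
\end{proof}

\subsection{Proof of the exact characterization}

\begin{proof}[Proof of Theorem~\ref{thm:PED}]
\emph{Necessity.} At a payoff-reversing menu $\{a,b\}$, apply Lemma~\ref{lem:blind} with one state from each of $\Omega_{a,b}$ and $\Omega_{b,a}$, and with $r_i=\max\{Q_{i,t}(a),Q_{i,t}(b)\}$. If PED fails, $\limsup_tL_t>0$ in every equilibrium.

\emph{Reduction of sufficiency.} A nonfading kernel is steady. To see this, put $Q_i(a)=\lim_tQ_{i,t}(a)$. If $\sum_iQ_i(a)=\infty$, then $\sum_{K<i<t}Q_{i,t}(a)\to\infty$ for every $K$, so $a$ is visible. Otherwise $\sum_{i>K}Q_i(a)<1/2$ for some $K$, and $a$ is hidden because $Q_{i,t}\le Q_i$.

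Now assume PED for all payoff-reversing pairs and fix $B$. By strictness, any two actions of $B_\Omega$ are payoff-reversing, since otherwise one would strictly dominate the other. They cannot both be hidden, because $1-\max\{x,y\}\ge(1-x)(1-y)$. So all actions of $B_\Omega$ but at most one are visible. If $|B_\Omega|=1$ there is nothing to prove. Otherwise case (a) follows from Corollary~\ref{cor:ordered}(ii).

For case (b), fix an equilibrium. Only actions in $B_\Omega$ are taken. Choose $a_0\in B_\Omega$ such that $\sum_iQ_i(a)=\infty$ for every other $a\in B_\Omega$.

\emph{Coupled beliefs converge.} Let $V_1,V_2,\dots$ be independent uniform variables, independent of the whole economy. Put $\widetilde X_{i,t}=A_i$ if $V_i<Q_{i,t}(A_i)$, and $\widetilde X_{i,t}=\varnothing$ otherwise. Define $Y_i$ in the same way using $Q_i$. Given $(\omega,A_{<t})$, the record $\widetilde O_t=(\widetilde X_{i,t})_{i<t}$ has the same law as $O_t$. Hence $\widetilde\mu_t=\PP(\omega\in\cdot\mid\widetilde O_t)$ has the same conditional law as $\mu_t$.

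Let $Y=(Y_i)_{i\ge1}$ and $\mu_\infty=\PP(\omega\in\cdot\mid Y)$. Given $Y$, the record $\widetilde O_t$ keeps each entry $Y_i=a$, $i<t$, independently with probability $Q_{i,t}(a)/Q_i(a)$ and erases the rest. It is therefore independent of $\omega$ given $Y$, and
\[
\widetilde\mu_t=\EE[\mu_\infty\mid\widetilde O_t].
\]
For fixed $n$, the first $n$ entries of $\widetilde O_t$ equal $Y_1,\dots,Y_n$ with probability tending to one. Conditional expectation is the best $L^2$ approximation, so
\[
\limsup_t\|\widetilde\mu_t-\mu_\infty\|_2\le\bigl\|\EE[\mu_\infty\mid Y_1,\dots,Y_n]-\mu_\infty\bigr\|_2.
\]
The right side vanishes as $n\to\infty$, by martingale convergence. Thus $\widetilde\mu_t\to\mu_\infty$ in $L^2$.

\emph{Choice probabilities converge.} For $\mu(\theta)>0$, let $p_a(\mu,\theta)$ be the $F_\theta$-probability that $a$ is optimal after updating $\mu$ on one signal. By regularity, the scores $\sum_{\theta'}\mu(\theta')f_{\theta'}(s)u(a,\theta')$ are distinct across actions for $F_\theta$-almost every $s$. Dominated convergence shows that $p_a(\cdot,\theta)$ is continuous on $\{\mu:\mu(\theta)>0\}$. Since $\mu_\infty(\omega)>0$ almost surely, $p_a(\widetilde\mu_t,\omega)\to p_a(\mu_\infty,\omega)$ in $L^1$.

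Let $\mathcal H=\sigma(\omega,A_1,A_2,\dots)$. The variables $V_i$ are independent of $\mathcal H$, so
\[
\lambda_t(a):=\PP(A_t=a\mid\omega,A_{<t})=\EE[p_a(\widetilde\mu_t,\omega)\mid\mathcal H]
\ \longrightarrow\ \lambda(a):=\EE[p_a(\mu_\infty,\omega)\mid\mathcal H]
\]
in $L^1$. In particular, $\EE[u(A_t,\omega)]\to U_\infty:=\EE\sum_a\lambda(a)u(a,\omega)$.

\emph{The limit can be estimated.} Fix $a\in B_\Omega\setminus\{a_0\}$. Let $N$ be the number of displays of $a$ in $O_t$, let $R=\sum_{i<t}Q_{i,t}(a)\to\infty$, and put $w_i=Q_{i,t}(a)/R\le1/R$. Then
\[
\frac NR-\lambda(a)=\Bigl(\frac NR-\sum_iw_i\one\{A_i=a\}\Bigr)
+\sum_iw_i\bigl(\one\{A_i=a\}-\lambda_i(a)\bigr)
+\sum_iw_i\bigl(\lambda_i(a)-\lambda(a)\bigr).
\]
The first term has second moment at most $1/R$, by independence of the displays. The second is a sum of martingale differences, with second moment at most $\sum_iw_i^2\le1/R$. The third tends to zero in $L^1$, because the weights leave every finite prefix.

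Estimate $\lambda(a_0)$ as one minus the other estimates, project onto the simplex, and draw an action from the result. This rule uses only $O_t$, and its payoff tends to $U_\infty$. Therefore $\liminf_t\EE[\max_au(a,\mu_t)]\ge U_\infty$. But
\[
\EE[u(A_t,\omega)]=\EE[\max_au(a,\mu_t)]+\EE[I_u(\mu_t)],
\]
so $\EE[I_u(\mu_t)]\to0$. By AK and \eqref{eq:compact}, $L_t\le\EE[G_u(\mu_t)]\to0$.
\end{proof}

\subsection{Unrestricted kernels}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
(i) Deleting actions from the list preserves quasi-concavity, and each threshold array of the shorter list dominates one of the original arrays. So Corollary~\ref{cor:ordered}(i) gives sufficiency.

Conversely, suppose $\prod_{K<i<t}(1-\tau^j_{i,t})\ge\alpha>0$ for infinitely many $t$. Take two equally likely states $0,1$ and a signal that reveals the state with probability $1/2$ and is otherwise blank. Set $u(a_k,1)=\one\{k>j\}$ and $u(a_k,0)=\one\{k\le j\}$. Expected payoffs are monotone along the list, and excludability holds.

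Fix one of these dates $t$. Each agent is indifferent among actions on the same side of the threshold. So there is an equilibrium in which each $i<t$ uses only a minimizer of $Q_{i,t}$ on whichever side she prefers. Then $Q_{i,t}(A_i)\le\tau^j_{i,t}$, and Lemma~\ref{lem:blind} gives $L_t\ge\alpha2^{-K-2}$. Learning is not uniform.

(ii) For sufficiency, repeat the proof of Lemma~\ref{lem:improve} with $T=\Omega$ and $g=u$, taking the supremum in $x_t$ over informed sets as well. An informed agent has zero regret, and the argument for an uninformed agent is unchanged.

Conversely, suppose $\prod_{K<i<t}(1-\rho_{i,t})\ge\alpha>0$ for infinitely many $t$. Take $\Omega=B$ with the uniform prior, $u(a,\theta)=\one\{a\ne\theta\}$, and a signal that is revealing with probability $1/2$ and otherwise blank. Fix one of these dates $t$, and tell the state to agents $K+1,\dots,t-1$. Each such agent $i$ has an optimal action among the two with the smallest values of $Q_{i,t}$. If she chooses it, $Q_{i,t}(A_i)\le\rho_{i,t}$. Lemma~\ref{lem:blind} with $\Theta=\Omega$ gives $L_t\ge\alpha2^{-K-1}/m$.
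\end{proof}

\section{Proofs for anonymous sampling}

\begin{proof}[Proof of Theorem~\ref{thm:anon}]
Let $\mu_t$ and $\nu_t$ now condition on the counts in place of $O_t$. The proofs of Lemma~\ref{lem:improve} and Theorem~\ref{thm:main} use detectability only through the conclusion of Lemma~\ref{lem:imitate}. It is enough to establish that conclusion for the components needed in Corollary~\ref{cor:ordered}(ii).

Repeat the induction of that proof, with ``$a$ is visible'' replaced by ``$R_{a,t}\to\infty$.'' Each nonzero component $g$ that is used has two classes. At each date, one class consists of a single action $a$ with $R:=R_{a,t}\to\infty$. For the pair $(a_h,a_{h+1})$, take at each date the action with the larger value of $R_{a,t}$.

Choose $a$ with probability $\min\{N_{a,t}/R,1\}$, and otherwise choose an action from the other class. Put $w_{i,t}=Q_{i,t}(a)/R\le1/R$. Given $(\omega,A_{<t})$, the ratio $N_{a,t}/R$ has mean $\sum_iw_{i,t}\one\{A_i=a\}\in[0,1]$ and variance at most $1/R$. Truncation does not increase its distance from the mean. A predecessor whose action is outside $B_T$ is counted in the other class, which can only lower her regret. Hence \eqref{eq:imitate} holds with $\eps_t=c_g/\sqrt R$. This proves the first claim.

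If all display probabilities are at most $\bar q<1$, then $\prod_i(1-r_i)\ge\exp(-\sum_ir_i/(1-\bar q))$ for the arrays in question. So visibility of $a$ implies $R_{a,t}\to\infty$, and $\mathrm{PED}(a,b)$ implies $R_{a,t}+R_{b,t}\to\infty$. The reduction in the proof of Theorem~\ref{thm:PED} now gives sufficiency in case (a). With two actions, the second implication alone is enough. Necessity follows from Lemma~\ref{lem:blind} as before.
\end{proof}

\section{Proof of the failure of a general characterization}

In all three examples every state is revealed with positive probability, so excludability holds.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(i)]
There are two equally likely states $0,1$ and three actions $0,M,1$. Actions $0$ and $1$ pay one if they match the state and zero otherwise. Action $M$ pays $9/10$, so it is uniquely optimal when the odds lie in $(1/9,9)$.

With probability $1/2$ the signal reveals the state. Otherwise it is a draw $s\in[0,1]$ with density $(4-2s)/3$ in state $0$ and $(2+2s)/3$ in state $1$. The likelihood ratio of this draw is atomless and lies in $[1/2,2]$. Payoffs are strict, signals overlap, and the environment is regular.

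Let $y_t\in\{0,1\}$ be the parity of $t$. For $t\ge3$, set
\[
Q_{t-1,t}(y_t)=Q_{t-2,t}(M)=1,\qquad Q'_{t-2,t}(y_t)=Q'_{t-1,t}(M)=1,
\]
and set all other entries to zero. Every pair of actions contains $y_t$ or $M$, so both kernels satisfy PED for all pairs.

\emph{Failure under $Q$.} We claim that agent $t$ chooses $\omega$ if her signal is revealing or agent $t-1$ is displayed to her, and chooses $M$ otherwise. This is clear for $t=1,2$. Let $t\ge3$, and assume the claim for earlier agents.

Agent $t-1$ is never shown action $y_t$. She therefore takes it exactly when her own signal reveals $\omega=y_t$. So a display of $t-1$ reveals the state. The event that she is not displayed depends only on $(\omega,S_{t-1})$, and has probability $1$ or $1/2$ in each state.

Likewise, $\{A_{t-2}=M\}$ depends only on $\omega$, $S_{t-2}$, and (if $t\ge5$) $S_{t-3}$. It has probability $1/2$ or $1/4$ in each state, so its complement has probability $1/2$ or $3/4$. The two observations are independent given $\omega$. Thus, when $t-1$ is not displayed, the social odds lie in $[1/4,4]$. After a nonrevealing signal the odds lie in $[1/8,8]$, and $M$ is uniquely optimal. This proves the claim. It follows that $\PP(A_t=M)\ge1/4$ and $L_t\ge1/40$.

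\emph{Learning under $Q'$.} At two-action menus PED is GED, so Theorem~\ref{thm:main} applies. At the full menu, fix $y\in\{0,1\}$ and let $g$ be the threshold component on $\Omega$ that separates action $y$ from the other two. An agent $t\ge3$ of parity $y$ observes the class of $A_{t-2}$ exactly. So \eqref{eq:imitate} holds along these dates with $w_{t-2,t}=1$ and $\eps_t=0$.

These weights stay within dates of parity $y$. The proof of Lemma~\ref{lem:improve} therefore applies along this subsequence. It shows that $\{A_t=y\}$ and $\{\omega=y\}$ differ with vanishing probability. These agents can thus guess the state with vanishing error, and optimality gives $L_t\to0$ along each parity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(ii)]
There are three equally likely states and three actions $a,b,c$. The signal either reveals the state or takes one of two other values $s,n$.
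\begin{center}
\begin{tabular}{c rrr ccc}
\toprule
$\theta$&$u(a,\theta)$&$u(b,\theta)$&$u(c,\theta)$&$F_\theta(\text{reveal})$&$F_\theta(s)$&$F_\theta(n)$\\
\midrule
1&0&$-6$&$-100$&$1/4$&$1/2$&$1/4$\\
2&0&13&14&$1/4$&$1/4$&$1/2$\\
3&0&$-20$&14&$1/2$&$0$&$1/2$\\
\bottomrule
\end{tabular}
\end{center}
Set $Q_{i,t}(a)=1/2$ for odd $i\ge3$, $Q_{i,t}(b)=1/2$ for even $i$, and $Q_{1,t}(c)=1/2$ for even $t$. All other entries are zero. Actions $a,b$ are visible and $c$ is hidden. So the kernel is steady and PED holds for all pairs.

\emph{An agent whose social belief is the prior.} She chooses $a$ if state $1$ is revealed, and $c$ if state $2$ or $3$ is revealed. After $s$ her belief is proportional to $(2,1,0)$. The corresponding scores of $(a,b,c)$ are $(0,1,-186)$, so she chooses $b$. After $n$ her belief is proportional to $(1,2,2)$ and the scores are $(0,-20,-44)$, so she chooses $a$. Hence she chooses $a$ with probability exactly $1/2$ in every state. She chooses $c$ with probabilities $(0,1/4,1/2)$ in the three states.

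\emph{An agent whose only informative observation is whether agent $1$ is displayed.} A display rules out state $1$, and she chooses $c$. After a non-display her social belief is proportional to $(8,7,6)$. Signal $s$ then gives weights $(16,7,0)$ and scores $(0,-5,-1502)$. Signal $n$ gives weights $(8,14,12)$ and scores $(0,-106,-436)$. She chooses $a$ in both cases, and $a$ or $c$ after a revealing signal. She never chooses $b$.

By induction on the date, odd agents are of the first kind and even agents are of the second. Indeed, no even agent is ever displayed, and the indicators $\one\{A_i=a\}$ for odd $i\ge3$ are independent fair coins, independent of $(\omega,S_1)$. Every odd agent therefore has the same positive loss as agent $1$.

To make the environment regular, append to each signal a conditionally independent draw $\xi\in[0,1]$ with density $1+\eta(\xi^\theta-1/(\theta+1))$ in state $\theta$. All the finitely many choices above are strict, so none changes when $\eta>0$ is small. These three densities are linearly independent polynomials and payoffs are strict. Hence indifference has probability zero starting from any belief. Signals overlap because $n$ is possible in every state.
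\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(iii)]
Let $\Omega=A=\{0,1,2\}$, with the uniform prior and $u(a,\theta)=\one\{a\ne\theta\}$. The signal is revealing with probability $1/2$ and otherwise blank. Set $Q_{i,t}(a)=\frac12\one\{a\equiv i\bmod3\}$, so that every action is visible.

An agent whose social belief is the prior has at least two optimal actions after every signal. She can therefore always avoid the one action that might be displayed. If all agents do so, nothing is ever displayed and every social belief equals the prior. This is an equilibrium, and $L_t=1/6$ for every $t$.
\end{proof}

\end{document}
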